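\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\newcommand{\exi}{\ex(n,\{K_{s,s},H\text{-ind}\})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{itemsep=\smallskipamount,parsep=0pt,label={\rm \roman*)}}
\setlist[itemize]{itemsep=\smallskipamount,parsep=0pt}

\title{A Polynomial Form of the Induced Tur\'an Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hunter, Milojevi\'c, Sudakov and Tomon conjectured that a $K_{s,s}$-free graph with no \emph{induced} copy of a connected bipartite graph $H$ has at most a constant times as many edges as an extremal $H$-free graph. We prove that this holds for every $H$ up to a fixed power of the average degree. In particular, if $\ex(n,H)=O(n^{1+\alpha})$, then the induced extremal number is at most $s^{O_H(1)}n^{1+40\alpha}$. The proof shows that the $2$-density of $H$ determines the distance of the induced exponent from $1$, up to an absolute constant factor. We also bound the induced extremal number of every graded $r$-degenerate graph by $O(n^{2-1/(r+2)})$, which answers a question of Sheffield for these graphs with asymptotically optimal dependence on $r$.
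\end{abstract}

\section{Introduction}

Write $\ex(n,H)$ for the largest number of edges in an $n$-vertex graph that does not contain $H$. When $H$ is bipartite, the order of magnitude of this function is known only in special cases~\cite{FS}. Its induced counterpart $\exi$ is the largest number of edges in an $n$-vertex graph containing neither $K_{s,s}$ as a subgraph nor $H$ as an induced subgraph. It is at least $\ex(n,H)$ once $s\ge |V(H)|$, and the following conjecture predicts that it is never much larger.

\begin{conjecture}[Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST}]\label{conj}
Every connected bipartite graph $H$ satisfies $\exi\le O_{s,H}(\ex(n,H))$ for every $s$.
\end{conjecture}

Most evidence for the conjecture comes from reproving individual upper bounds in the induced setting. This has been done for trees~\cite{SSS,HMST}, for even cycles, the cube and graphs with bounded degrees on one side~\cite{HMST}, and for theta graphs and long prisms~\cite{DGLL}. A comparison valid for all $H$ was found by Sheffield~\cite{She}. He proved that $\exi=O(n^{2-1/(20r^4)})$ when $H$ is $r$-degenerate, and deduced that
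\[
\ex(n,H)=O(n^{1+\alpha})\quad\Longrightarrow\quad \exi=O\big(n^{2-(1-\alpha)^4/320}\big).
\]
This implication never gives an exponent below $2-1/320$. It leaves open the possibility that the conjecture fails very badly, with ordinary exponents tending to $1$ while induced exponents stay close to $2$. Degeneracy cannot rule this out, since it equals $2$ both for $K_{2,t}$ and for arbitrarily long cycles.

\subsection{Main results}

Our main theorem bounds the induced extremal average degree by a fixed power of the ordinary one. Conjecture~\ref{conj} asks for the same inequality with $1$ in place of $40$, and with any dependence on $s$. Forests have linear induced extremal numbers~\cite{SSS}, so we leave them aside. Throughout, $s\ge2$.

\begin{theorem}\label{thm:main}
For every bipartite graph $H$ containing a cycle there is a constant $C$ such that, for all $n$ and $s$,
\[
\frac{\exi}{n}\le s^{C}\left(\frac{\ex(n,H)}{n}\right)^{40}.
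\]
\end{theorem}

The theorem has content when the exponent of $H$ is close to $1$, which is the range where degeneracy gives no information. We prove it by controlling both sides with one parameter.

\begin{definition}
For a graph $H$ containing a cycle, let
\[
\beta(H)=\max_{F\subseteq H,\ e(F)\ge2}\frac{e(F)-v(F)+1}{e(F)-1}.
\]
Equivalently, $1/(1-\beta(H))$ is the $2$-density of $H$.
\end{definition}

The standard deletion argument in a random graph gives $\ex(n,H)=\Omega(n^{1+\beta(H)})$; see~\cite{FS}. Theorem~\ref{thm:main} is therefore a consequence of the next result, which is best possible apart from the value $40$.

\begin{theorem}\label{thm:density}
If $H$ is bipartite and contains a cycle, then $\exi\le s^{O_H(1)}n^{1+40\beta(H)}$.
\end{theorem}

Thus a hereditary class of $K_{s,s}$-free graphs that has $n$-vertex members with $n^{1+\gamma}$ edges for infinitely many $n$ contains \emph{every} bipartite graph $H$ with $0<\beta(H)<\gamma/40$, whatever its size or maximum degree.

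The proof also gives a bound in terms of a sparse analogue of degeneracy, studied in~\cite{LO}.

\begin{definition}
A \emph{thread} is a path whose internal vertices have degree $2$; we allow its two ends to coincide. A graph is \emph{$k$-path-degenerate} if it can be reduced to the empty graph by repeatedly deleting a vertex of degree at most $1$, or the interior of a thread with at least $k$ edges.
\end{definition}

\begin{theorem}\label{thm:path}
If $H$ is bipartite and $k$-path-degenerate, where $k\ge 2$, then $\exi\le s^{O_H(1)}n^{1+16/k}$.
\end{theorem}

This covers every bipartite subdivision in which all paths have length at least $k$. It also allows new paths to be attached to the interiors of old ones, to any depth. Theta graphs show that $16$ cannot be replaced by a number below $1$~\cite{Con}.

In Section~\ref{sec:graded} we turn to exponents near $2$. Sheffield~\cite{She} asked whether $r$-degenerate bipartite graphs have induced extremal number $O(n^{2-1/(cr)})$ for an absolute constant $c$, as they do in the ordinary setting~\cite{AKS}. We prove this, with $c=1+o(1)$, when the degeneracy is witnessed by a grading.

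\begin{definition}
A graph is \emph{graded $r$-degenerate} if its vertices can be split into layers $L_1,\dots,L_\ell$ so that every edge joins consecutive layers and each vertex of $L_i$ has at most $r$ neighbors in $L_{i-1}$.
\end{definition}

\begin{theorem}\label{thm:graded}
If $H$ is graded $r$-degenerate, then $\exi\le s^{O_H(1)}n^{2-1/(r+2)}$.
\end{theorem}

Examples include $r$-dimensional grids and all Cartesian products of $r$ trees. The graphs $K_{r,t}$ with $t$ large show that $r+2$ cannot be lowered below $r$~\cite{ARS}.

\subsection{Additional related work}

Ordinary extremal numbers of long subdivisions were bounded by Jiang and Seiver~\cite{JiS}, with sharp results for equal even lengths due to Janzer~\cite{Jan1}. K\"uhn and Osthus~\cite{KO} showed that $K_{s,s}$-free graphs of large average degree contain an induced subdivision of any given graph; see~\cite{HMMS} for recent bounds. In those results the path lengths are not prescribed. Fox, Nenadov and Pham~\cite{FNP} introduced a version of the induced problem for locally sparse hosts, and our embedding statements are formulated for hosts of this kind.

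Our starting point is Janzer's method of counting closed walks~\cite{Jan2}, with the degree weights of Janzer and Sudakov~\cite{JS}. D\v{z}avoronok, Gabsdil, Mylet, Popa and Shao~\cite{DGMPS} recently used it to count induced even cycles. Lemma~\ref{lem:nonedge} and the log-convexity step in Lemma~\ref{lem:template} are versions of arguments in their paper. Replacing a vertex by a conditionally independent copy is a form of dependent random choice, familiar from work on Sidorenko's conjecture~\cite{CFS,Sze} and on blow-ups of trees~\cite{GJN}. The main step here is to construct a random path whose copies can be glued together any number of times without changing their distribution or creating unwanted edges.

\section{Reducing to spread random vertices}\label{sec:spread}

For a positive integer $t$, call a graph $\Gamma$ \emph{$(\eps,t)$-thin} if every set of at most $2t$ vertices spans at most $\eps t^2$ edges. This is the only way in which we use the absence of $K_{s,s}$.

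\begin{lemma}\label{lem:thin}
For every bipartite $H$ and $\eps>0$ there is an integer $C$ such that every $K_{s,s}$-free graph with no induced copy of $H$ is $(\eps,s^C)$-thin.
\end{lemma}
\begin{proof}
Let $h=v(H)$. By enlarging $H$ we may assume that it has an edge. By \cite[Theorem 1.2]{HMST}, a $K_{s,s}$-free graph on $N$ vertices with no induced copy of $H$ has at most $(h^2s)^{4h+10}N^{2-1/h}$ edges. For $N\le2t$ and $t=s^C$, this is at most $\eps t^2$ once $C$ is large.
\end{proof}

We will argue by contradiction along a sequence of $(\eps,t)$-thin graphs $\Gamma$ with $\eps\to0$. The integer $t$ and all random variables may depend on the index of the sequence, but the graph to be embedded is fixed. All random variables take finitely many values, and ``with high probability'' means with probability tending to $1$.

For random variables $X$ and $W$, let $p(X\mid W)$ be the function $(x,w)\mapsto\Pr[X=x\mid W=w]$ evaluated at $(X,W)$. This is itself a random variable. For positive random variables, write $A\lesssim B$ if for every $\eta>0$ there is a constant $M$ such that $\Pr[A>MB]\le\eta$ throughout the sequence. Such inequalities can be multiplied and chained a bounded number of times.

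If $\mu(\cdot\mid w)$ is any probability distribution for each $w$, then $\E[\mu(X\mid W)/p(X\mid W)]\le1$. Markov's inequality therefore gives
\begin{equation}\label{eq:compare}
\mu(X\mid W)\lesssim p(X\mid W).
\end{equation}
In particular, for any further random variable $W'$,
\begin{equation}\label{eq:mono}
p(X\mid W)\lesssim p(X\mid W,W').
\end{equation}

\begin{definition}
A random vertex $X$ is \emph{spread given $W$} if $t\cdot p(X\mid W)\to0$ in probability.
\end{definition}

By \eqref{eq:mono}, a vertex that is spread given $(W,W')$ is spread given $W$. The converse holds when $X$ and $W'$ are independent given $W$. We will use both facts without comment.

\begin{lemma}\label{lem:nonedge}
Suppose that $X$ and $Y$ are independent given $W$, and that both are spread given $W$. Then with high probability they are distinct and non-adjacent in $\Gamma$.
\end{lemma}
\begin{proof}
For fixed $\eta>0$, the probability that $X=Y$ and $p(Y\mid W)\le\eta$ is at most $\eta$. Hence $X\ne Y$ with high probability.

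Now condition on $W$, and discard from the distributions of $X$ and $Y$ all atoms larger than $1/t$. The expected mass discarded is $o(1)$. Each remaining vector has entries in $[0,1/t]$ with sum at most $1$, so it is a convex combination of vectors $\mathbf 1_A/t$ with $|A|\le t$. Between two such sets there are at most $2\eps t^2$ ordered adjacent pairs. Thus $X$ and $Y$ are adjacent with probability at most $2\eps+o(1)$.
\end{proof}

\section{Control by density}\label{sec:density}

Fix an integer $m\ge2$. We first define a class of graphs assembled from paths of length $2m-2$. We will show that all of them appear as induced subgraphs at degree about $n^{2/m}$, and then that they contain all sufficiently sparse bipartite graphs.

A \emph{complex} is a graph that is the union of a specified family of paths, called \emph{arcs}, each with $2m-1$ vertices. The ends of arcs are called \emph{hubs}. A \emph{stem} consists of the first $i$ vertices of an arc, read from either end, for some $1\le i\le m$.

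\begin{definition}
The \emph{admissible} complexes are generated by the following rules.
\begin{itemize}
\item A single arc is admissible.
\item \emph{Branching.} Choose a stem of an admissible complex, and continue it with new vertices to form a new arc.
\item \emph{Joining.} Take the disjoint union of two admissible complexes $K_1$ and $K_2$. Add any number of arcs with new, disjoint interiors, each running from a hub of $K_1$ to a hub of $K_2$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:embed}
For every admissible complex $K$ there are $\eps,C>0$ with the following property. If $\Gamma$ is $(\eps,t)$-thin and has an $n$-vertex subgraph $G$ of minimum degree $\delta\ge Ctn^{2/m}$, then $\Gamma$ contains an induced copy of $K$.
\end{proposition}

If this fails, then there is a sequence of counterexamples with
\begin{equation}\label{eq:seq}
\eps\to0\qquad\text{and}\qquad tn^{2/m}/\delta\to0.
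\end{equation}
We fix such a sequence for the next two subsections.

\subsection{A random path with independent ends}

To close cycles we need a random path whose two ends are independent. To branch we need it to stay random after a stem has been fixed. The next lemma provides both, conditionally on an auxiliary variable $\omega$.

\begin{lemma}\label{lem:template}
There is a random walk $(x_1,\dots,x_{2m-1})$ in $G$, defined jointly with a random variable $\omega$, such that:
\begin{enumerate}[label={\rm(T\arabic*)}]
\item with high probability the walk is an induced path in $\Gamma$;
\item reversing the walk does not change its joint distribution with $\omega$;
\item $x_1$ and $x_{2m-1}$ are independent given $\omega$;
\item if $1\le i\le m$ and $j>i$, then $x_j$ is spread given $(\omega,x_1,\dots,x_i)$;
\item if $1<j<2m-1$, then $x_j$ is spread given $(\omega,x_1,x_{2m-1})$.
\end{enumerate}
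\end{lemma}
\begin{proof}
Let $P$ be the transition matrix of the simple random walk on $G$, and put $T_j=\tr P^{2j}$ and $\Lambda=n^{1/m}$. The eigenvalues of $P$ are real and one of them is $1$. So $T_m\ge1$, and H\"older's inequality gives
\begin{equation}\label{eq:trace}
T_{m-1}\le n^{1/m}T_m^{1-1/m}\le\Lambda T_m.
\end{equation}
Choose a closed walk $(x_j)$, indexed modulo $2m$, with probability
\[
\frac1{T_m}\prod_jP(x_j,x_{j+1})=\frac1{T_m}\prod_j\frac1{\deg_G(x_j)}.
\]
This distribution is invariant under rotations and reflections of the indices. Given $(x_0,x_m)$, the two halves $(x_1,\dots,x_{m-1})$ and $(x_{-1},\dots,x_{-(m-1)})$ are independent and identically distributed.

\begin{claim}\label{clm:cycle}
We have $p(x_{-1}\mid x_0,x_m)\lesssim\Lambda/\deg_G(x_0)$, and $p(x_j\mid x_0,x_m)\lesssim\Lambda/\delta$ for all $j\ne0,m$.
\end{claim}
\begin{proof}
Since the two halves are independent copies,
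\begin{align*}
\E\big[\deg_G(x_0)\,p(x_{-1}\mid x_0,x_m)\big]&=\E\big[\deg_G(x_0)\mathbf 1_{x_1=x_{-1}}\big]\\
&=\frac1{T_m}\sum_vP^{2m-2}(v,v)\sum_uP(v,u)P(u,v)\deg_G(u)=\frac{T_{m-1}}{T_m}.
\end{align*}
For the second bound we may assume $1\le j\le m-1$. The matrix $P$ is conjugate to a symmetric matrix by a diagonal one, so $P^{2j}(v,v)$ is a nonnegative combination of the $2j$-th powers of the eigenvalues, with coefficients depending only on $v$. It is therefore log-convex in $j$. As $P^2(v,v)\le1/\delta$, we get
\[
\E\,p(x_j\mid x_0,x_m)=\Pr[x_j=x_{-j}]=\sum_v\frac{P^{2j}(v,v)P^{2m-2j}(v,v)}{T_m}\le\sum_v\frac{P^2(v,v)P^{2m-2}(v,v)}{T_m}\le\frac{T_{m-1}}{\delta T_m}.
\]
Both bounds now follow from \eqref{eq:trace} and Markov's inequality.
\end{proof}

Any two non-consecutive indices lie in the interiors of opposite halves for some antipodal pair $(a,a+m)$. By the claim and \eqref{eq:seq}, the corresponding vertices are spread given $(x_a,x_{a+m})$. Lemma~\ref{lem:nonedge} gives (T1).

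Next, let $I$ be a set of between $2$ and $m+1$ consecutive indices, write $x_I=(x_i)_{i\in I}$, and let $j\notin I$. The two halves $\{a,\dots,a+m\}$ that respectively begin and end where $I$ does intersect exactly in $I$, so one of them misses $j$. Given that half, the distribution of $x_j$ depends only on its ends. The claim and \eqref{eq:mono} give
\begin{equation}\label{eq:interval}
p(x_j\mid x_I)\lesssim\Lambda/\delta.
\end{equation}

Now sample $z$ from the distribution of $x_m$ given $(x_0,x_1,x_{-1})$, conditionally independently of the rest of the closed walk. Set $\omega=(x_0,z)$, and note that $x_{2m-1}=x_{-1}$. Property (T2) follows from reflection symmetry. The tuple $(x_0,z,x_1,x_{-1})$ is distributed as $(x_0,x_m,x_1,x_{-1})$, which gives (T3).

It remains to check that $z$ reveals little about the walk. By Bayes' rule and (T3),
\begin{equation}\label{eq:cost}
\frac{p(z\mid x_0,x_1,x_{-1})}{p(z\mid x_0,x_1)}=\frac{p(x_{-1}\mid x_0,z)}{p(x_{-1}\mid x_0,x_1)}\lesssim\frac{\Lambda/\deg_G(x_0)}{1/\deg_G(x_0)}=\Lambda.
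\end{equation}
Here the numerator is bounded by Claim~\ref{clm:cycle}, and the denominator by \eqref{eq:compare} applied to the uniform distribution on the neighbors of $x_0$.

Suppose that $I$ is as above and contains $0$ and $1$. Conditioning $z$ on the entire closed walk is the same as conditioning it on $(x_0,x_1,x_{-1})$. So \eqref{eq:mono}, \eqref{eq:interval} and \eqref{eq:cost} give, for $j\notin I$,
\[
p(x_j\mid x_I,z)=p(x_j\mid x_I)\,\frac{p(z\mid x_I,x_j)}{p(z\mid x_I)}\lesssim\frac\Lambda\delta\cdot\frac{p(z\mid x_0,x_1,x_{-1})}{p(z\mid x_0,x_1)}\lesssim\frac{\Lambda^2}\delta.
\]
By \eqref{eq:seq}, $x_j$ is spread given $(x_I,z)$. Taking $I=\{0,\dots,i\}$ gives (T4), and taking $I=\{-1,0,1\}$ gives (T5).
\end{proof}

\subsection{Gluing random paths}

We call the distribution of $(\omega,x_1,\dots,x_{2m-1})$ the \emph{template}. For a map $\phi$ and a set $D$ of vertices, $\phi_D$ denotes the restriction of $\phi$ to $D$.

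\begin{definition}
A \emph{model} of a complex $K$ is a random map $\phi\colon V(K)\to V(G)$, defined jointly with $\omega$, such that:
\begin{enumerate}[label={\rm(M\arabic*)}]
\item for every arc $A$, the pair $(\omega,\phi_A)$ is distributed as the template;
\item for every stem $Q$ and every vertex $x\notin Q$, the vertex $\phi(x)$ is spread given $(\omega,\phi_Q)$;
\item with high probability $\phi$ is an induced embedding of $K$ in $\Gamma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:glue}
Let $\phi$ be a model of a complex $K$. Add a new arc $A$ meeting $K$ in a set $D$, which is either a stem of both $K$ and $A$ (in the same order) or the pair of ends of $A$. Suppose that
\begin{enumerate}
\item $(\omega,\phi_D)$ is distributed as the corresponding coordinates of the template, and
\item for every $x\in V(K)\setminus D$, the vertex $\phi(x)$ is spread given $(\omega,\phi_D)$.
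\end{enumerate}
Then $\phi$ extends to a model of $K\cup A$ in which the image of each new vertex is spread given $(\omega,\phi_K)$.
\end{lemma}
\begin{proof}
Sample the images of the new vertices from the template conditioned on $(\omega,\phi_D)$, conditionally independently of the rest of $\phi_K$. By i), this gives (M1).

Let $w$ be a new vertex and let $x\in V(K)\setminus D$. By (T4) or (T5), $\phi(w)$ is spread given $(\omega,\phi_D)$, and hence given $(\omega,\phi_K)$. By ii), $\phi(x)$ is likewise spread given $(\omega,\phi_A)$. The first fact extends (M2) to the new vertices for stems of $K$. For stems of $A$, the second fact gives (M2) for vertices outside $A$, while (T2) and (T4) give it for vertices of $A$.

For (M3), pairs inside $K$ are covered by the old model and pairs inside $A$ by (T1). Every other pair has the form $w,x$ as above, and is covered by Lemma~\ref{lem:nonedge} with $W=(\omega,\phi_D)$.
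\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
We show by induction that every admissible complex has a model. Then (M3) contradicts the choice of the sequence.

The template is a model of a single arc. For a branching step, the hypotheses of Lemma~\ref{lem:glue} are exactly (M1) and (M2).

For a joining step, take models of $K_1$ and $K_2$ with the same $\omega$, and make them independent given $\omega$. Every vertex of $K_i$ lies outside some one-vertex stem, so its image is spread given $\omega$. It is therefore spread given $\omega$ and the whole of the other model. Together with Lemma~\ref{lem:nonedge}, this shows that we have a model of the disjoint union.

Now add the new arcs one at a time. Suppose the next has ends $D=\{h,g\}$, where $h$ is a hub of $K_1$ and $g$ is a hub of $K_2$. Their images are independent given $\omega$, so (M1), (T2) and (T3) give hypothesis i). For hypothesis ii), consider a vertex $x\notin D$ already present.
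\begin{itemize}
\item If $x\in V(K_1)$, then $\phi(x)$ is spread given $(\omega,\phi(h))$ by (M2). Further conditioning on $\phi(g)$ changes nothing, by independence. The case $x\in V(K_2)$ is symmetric.
\item If $x$ is internal to an arc added earlier in this step, then by Lemma~\ref{lem:glue} its image is spread given $(\omega,\phi_{K_1},\phi_{K_2})$, and hence given $(\omega,\phi_D)$.
\end{itemize}
So Lemma~\ref{lem:glue} applies to each new arc.
\end{proof}

\subsection{Finding sparse graphs inside complexes}

Put $q=m-1$, so that arcs have length $2q$. Color a vertex of an admissible complex black if its position on an arc is odd, and white otherwise. The rules respect this coloring, so it is well defined and proper, and all hubs are black. Note also that no rule adds an edge between two existing vertices.

\begin{lemma}\label{lem:tail}
Let $u$ be a vertex of an admissible complex $K$. Let $L\ge2q-1$ be even if $u$ is black and odd if $u$ is white. By branching, we can create an induced path of length $L$ from $u$ to a hub such that all its vertices except $u$ are new, and its first edge is the only edge from these vertices to $K$.
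\end{lemma}
\begin{proof}
The vertex $u$ is the last vertex of a stem with $i\le m$ vertices. Branching from this stem gives such a path of length $2m-1-i$. This length is at most $2q$ and has the same parity as $L$, so it is at most $L$. The path ends with the last $m$ vertices of an arc.

Any path with these properties can be lengthened by $2$. Its last $q$ vertices, read from the hub, form a stem avoiding $u$. Branch from this stem, and replace the last $q-1$ edges of the path by the $q+1$ new edges. The resulting path has the same properties, so we can repeat until the length is $L$.
\end{proof}

We call such a path a \emph{tail}. Let $\mathcal H_q$ be the class of properly black-and-white colored graphs that occur, with their colors, as induced subgraphs of admissible complexes. It contains the one-vertex graphs of both colors.

\begin{lemma}\label{lem:closure}
The class $\mathcal H_q$ is closed under the following operations, whenever the result is properly colored:
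\begin{enumerate}
\item adding a vertex of degree $1$;
\item adding a thread of length at least $8q$ between two existing vertices, which may coincide;
\item taking the disjoint union of two members, and adding any number (possibly zero) of threads of length at least $6q$ from one to the other.
\end{enumerate}
\end{lemma}
\begin{proof}
For i), use the first edge of a tail.

For ii), suppose the thread has length $L$ and ends $u,u'$. Create a tail from $u$ of length $L_1\in\{2q-1,2q\}$, and then a tail from $u'$ of length $L-4q-L_1\ge2q$. The second length has the required parity because the coloring is proper. Join the resulting complex to a single new arc with a hub $g$, adding one arc from the end of each tail to $g$. The two tails and these two arcs form the thread.

For iii), start with disjoint complexes containing the two graphs. For each required thread, of length $L$ say, create tails from its ends of lengths $L_1\in\{2q-1,2q\}$ and $L-2q-L_1\ge2q$. Then perform one joining step, with an arc between the ends of each pair of tails.

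In each case the added vertices that we use have no further neighbors among the vertices that we use. So the new copy is induced.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $H$ be a nonempty, properly colored bipartite graph in which every subgraph $F$ with at least two edges satisfies
\begin{equation}\label{eq:sparse}
e(F)-1\ge20q\,\big(e(F)-v(F)+1\big).
\end{equation}
Then $H\in\mathcal H_q$.
\end{lemma}
\begin{proof}
Take a counterexample with as few vertices as possible. By Lemma~\ref{lem:closure}, it is connected, has minimum degree at least $2$, and has no thread of length at least $8q$. It is not a cycle, since \eqref{eq:sparse} would make the cycle longer than $20q$.

Replace each maximal thread of $H$ by an edge. This gives a multigraph, possibly with loops, with $v'$ vertices, $e'$ edges and minimum degree at least $3$. Put $c=e'-v'=e(H)-v(H)$. Since $2e'\ge3v'$, we have $v'\le2c$.

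The threads of length less than $6q$ form a connected spanning subgraph of this multigraph. Otherwise some cut would consist entirely of threads of length at least $6q$, and $H$ would arise from two smaller graphs by operation iii). So at least $v'-1$ threads are shorter than $6q$, and
\[
e(H)\le8qe'-2q(v'-1)=8qc+6qv'+2q\le20qc+2q<20q(c+1).
\]
This contradicts \eqref{eq:sparse} for $F=H$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:density} and \ref{thm:path}]
Suppose first that $H\in\mathcal H_q$ for some $q\ge1$. Choose an admissible complex containing $H$ as an induced subgraph, and take $\eps$ and $C$ from Proposition~\ref{prop:embed}. Let $\Gamma$ be an $n$-vertex graph with no $K_{s,s}$ and no induced $H$. By Lemma~\ref{lem:thin}, it is $(\eps,t)$-thin with $t=s^{O_H(1)}$. It therefore has no subgraph of minimum degree at least $Ctn^{2/m}$, and so
\begin{equation}\label{eq:bound}
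\exi\le s^{O_H(1)}n^{1+2/(q+1)}.
\end{equation}

For Theorem~\ref{thm:density}, let $q=\lfloor1/(20\beta(H))\rfloor$. If $q=0$, the claimed bound exceeds $n^2$. Otherwise Lemma~\ref{lem:sparse} gives $H\in\mathcal H_q$, and $2/(q+1)<40\beta(H)$.

For Theorem~\ref{thm:path}, let $q=\lfloor k/8\rfloor$. Again the case $q=0$ is trivial. Otherwise, reversing the reduction of $H$ and applying Lemma~\ref{lem:closure} gives $H\in\mathcal H_q$, and $2/(q+1)<16/k$.

Finally, there is $c_H>0$ with $\ex(n,H)/n\ge c_Hn^{\beta(H)}$ for all $n\ge2$. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:density}, since $c_H^{-40}$ can be absorbed into the power of $s$.
\end{proof}

\section{Control by graded degeneracy}\label{sec:graded}

Here a single random walk replaces the template. Every vertex in the $i$-th layer will be a conditional copy of the $i$-th vertex of the walk. Theorem~\ref{thm:graded} follows from the next proposition and Lemma~\ref{lem:thin}, exactly as \eqref{eq:bound} followed from Proposition~\ref{prop:embed}.

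\begin{proposition}
For every graded $r$-degenerate graph $H$ there are $\eps,C>0$ with the following property. If $\Gamma$ is $(\eps,t)$-thin and has an $n$-vertex subgraph $G$ whose minimum degree $\delta$ satisfies $\delta^{r+2}\ge Ctn^{r+1}$, then $\Gamma$ contains an induced copy of $H$.
\end{proposition}
\begin{proof}
Suppose not, and take a sequence of counterexamples with $\eps\to0$ and $tn^{r+1}/\delta^{r+2}\to0$. Since $\delta\le n$, we also have $t/\delta\to0$. Let $a_0,a_1,\dots,a_{\ell+1}$ be a simple random walk in $G$ from an arbitrary starting vertex.

We define a random map $\phi$ one layer at a time. Write $\phi_{\le i}$ for its restriction to $L_1\cup\dots\cup L_i$, which is empty for $i\le0$. For $v\in L_i$, let $N^-(v)$ be its set of neighbors in $L_{i-1}$, and put
\[
W_v=\big(\phi_{\le i-2},\ \phi_{N^-(v)},\ a_{i+1}\big).
\]
Given the walk and $\phi_{\le i-1}$, choose the vertices $\phi(v)$ for $v\in L_i$ independently, with $\phi(v)$ drawn from the distribution of $a_i$ given $W_v$. Then
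\begin{equation}\label{eq:copy}
(\phi(v),W_v)\text{ has the same distribution as }(a_i,W_v).
\end{equation}
It follows that every image of a vertex in $L_i$ is adjacent in $G$ to $a_{i+1}$. So $a_i$ is adjacent to all images of $N^-(v)$, and by \eqref{eq:copy} so is $\phi(v)$. Hence $\phi$ maps edges to edges.

The map $\phi_{\le i-2}$ is generated from $a_0,\dots,a_{i-1}$ and fresh randomness. Given these vertices and $\phi_{\le i-2}$, the walk therefore continues from $a_{i-1}$ as a simple random walk.

\begin{claim}
For every $v\in V(H)$, the vertex $\phi(v)$ is spread given $W_v$.
\end{claim}
\begin{proof}
Let $v\in L_i$, and write $F=\phi_{\le i-2}$ and $Y=(\phi_{N^-(v)},a_{i+1})$. We have $p(a_i\mid F)\le1/\delta$. For $y\in N^-(v)$, write $W_y=(Z_y,a_i)$, where $Z_y$ is a part of $F$. Bayes' rule and \eqref{eq:compare} give
\[
\frac{p(a_{i-1}\mid Z_y,a_i)}{p(a_{i-1}\mid Z_y)}=\frac{p(a_i\mid Z_y,a_{i-1})}{p(a_i\mid Z_y)}\lesssim\frac{1/\delta}{1/n}.
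\]
By \eqref{eq:copy}, the bound on the left-hand ratio also holds with $\phi(y)$ in place of $a_{i-1}$.

Given $(F,a_i)$, the coordinates of $Y$ are independent. Each $\phi(y)$ has its distribution given $W_y$, and $a_{i+1}$ is a uniform neighbor of $a_i$. Hence
\[
p(a_i,Y\mid F)\le\frac1{\delta^2}\prod_{y\in N^-(v)}p(\phi(y)\mid Z_y,a_i)\lesssim\frac1\delta\Big(\frac n\delta\Big)^{r+1}\mu(Y\mid F),
\]
where $\mu(Y\mid F)=\frac1n\prod_{y\in N^-(v)}p(\phi(y)\mid Z_y)$. For each value of $F$, this $\mu$ is a probability distribution. Dividing by $p(Y\mid F)$ and applying \eqref{eq:compare} gives $p(a_i\mid W_v)\lesssim n^{r+1}/\delta^{r+2}$. The claim follows from \eqref{eq:copy}.
\end{proof}

For $x\in L_j$, let $B_x$ consist of the whole walk and the images of all vertices of $L_1\cup\dots\cup L_j$ other than $x$. By construction, $\phi(x)$ is independent of $B_x$ given $W_x$. It is therefore spread given $B_x$.

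Now let $v\in L_i$ and $x\in L_j$ be distinct and non-adjacent, with $j\le i$.

\paragraph{Case 1: $j\in\{i-1,i\}$.} Here $W_v$ is a part of $B_x$, so both $\phi(x)$ and $\phi(v)$ are spread given $W_v$. Since $\phi(x)$ is a part of $B_v$, they are also independent given $W_v$.

\paragraph{Case 2: $j\le i-2$.} Here $\phi(x)$ is a part of $W_v$, so by \eqref{eq:copy} the pair $(\phi(v),\phi(x))$ is distributed as $(a_i,\phi(x))$. The vertices $a_i$ and $\phi(x)$ are independent given $a_{i-1}$. Both are spread given $a_{i-1}$, because $t/\delta\to0$ and $a_{i-1}$ is a part of $B_x$.

\medskip
In both cases Lemma~\ref{lem:nonedge} shows that $\phi(v)$ and $\phi(x)$ are distinct and non-adjacent in $\Gamma$ with high probability. A union bound over the pairs shows that $\phi$ is an induced embedding with high probability, a contradiction.
\end{proof}

\section{Possible improvements}

Our results do not settle Conjecture~\ref{conj}, and we do not know the least exponent that can replace $40$ in Theorem~\ref{thm:main}. The constant in our proof is the product of two losses. Conditioning on $z$ raises the required degree from $n^{1/m}$ to $n^{2/m}$, and Lemma~\ref{lem:sparse} costs a factor of $20$.

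We also do not answer Sheffield's question for all $r$-degenerate graphs. The proof in Section~\ref{sec:graded} relies on $a_i$ being adjacent to the whole of layer $i-1$ and to nothing in earlier layers. Once edges may skip layers, a vertex can have both neighbors and non-neighbors in a much earlier layer, and no single vertex $a_i$ can serve for all of $L_i$.

\end{document}
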